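\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Radiative instability of solitary waves in nanocomposite plasmonic Bragg gratings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stability of the exact solitary waves of the two-wave Maxwell-Duffing equations is considered. Every one of these waves is proved to be orbitally unstable in the energy norm, without any hypothesis on its linear spectrum. A solution that leaves the wave algebraically in time, depositing a wake in the grating, is constructed. Its frequency shift, velocity shift and wake energy are found in closed form whenever an explicit function of the parameters is nonzero. Where this function is positive, the wave is shown to be exponentially unstable as well.
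\end{abstract}

\section{Introduction}

A dielectric crossed at the Bragg period by thin resonant films can transmit intense pulses at frequencies at which weak light is reflected \cite{MK,KK}. When the films contain metallic nanoparticles, their response is that of a Duffing oscillator \cite{GILMSS}. Gabitov, Korotkevich, Maimistov and McMahon \cite{GKMM} derived the \emph{two-wave Maxwell-Duffing equations} for such a grating. They found exact solitary waves, labelled by a velocity $v$ and a reduced detuning $\Omega\in(-2,2)$, and saw an injected pulse relax towards one of them in simulations. Their companion paper \cite{GKMM2} leaves stability as an open problem, and later numerical work \cite{KM} regards the waves as robust. We know of no analytical result on this problem.

The frequency of these waves lies in the continuous spectrum, so they are \emph{embedded solitons}. Yang, Malomed and Kaup \cite{YMK} argued from energy balance that such solitons should be unstable to perturbations of one sign. Behavior of this kind was also seen numerically for Maxwell-Duffing pulses in a nanoparticle-doped dielectric \cite{GT}. For other equations, a $1/t$ law for the soliton parameters was derived in \cite{PY,TYP}. Those derivations use multiple-scale expansions and assume spectral properties, such as the absence of unstable eigenvalues and of nonzero embedded ones. Instability is not automatic when the solitons form a continuous family, as they do here: both semi-stable \cite{YA} and stable \cite{Y} families have been reported.

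In this paper we prove that all the solitary waves of \cite{GKMM} are unstable. For every $v$ and $\Omega$ there are perturbations of size $\varepsilon$ which, within a time $O(\varepsilon^{-2})$, carry the pulse a fixed distance away from the whole family. We obtain them from an exact solution that tends to the solitary wave as $t\to-\infty$. We compute a function $\Gamma(v,\Omega)$ and show that, if $\Gamma\ne0$, this solution obeys a $1/t$ law with explicit coefficients. This covers all $\Omega\ge0$, including the case simulated in \cite{GKMM}. We also show that a positive eigenvalue exists if $\Gamma>0$, which is so for all $\Omega\le-1.9$.

The proof combines several known ideas. Deducing instability from a solution with power-law asymptotics is Kozlov's method \cite{Koz}. Exponential weights and the parity argument for the Evans function are used as by Pego and Weinstein \cite{PW94,PW92}. The passage to convolution equations comes from Borel summation \cite{CT}. Here it involves the resolvent only at small \emph{positive} values of the spectral parameter, which is why no information on internal modes is needed.

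\section{Basic Equations}

\subsection{The two-wave Maxwell-Duffing model}

For a lossless medium with a narrow spectral line, the forward wave $f_1$, the backward wave $f_2$ and the polarization $p$ satisfy \cite{GKMM}
\[
i(\partial_\zeta+\partial_\tau)f_1=-p,\quad i(\partial_\zeta-\partial_\tau)f_2=p,\quad
ip_\tau+(\Delta-\delta)p+\mu|p|^2p=-(f_1+f_2),
\]
with $\mu>0$. We put $(x,t)=\sqrt2(\zeta,\tau)$, $D=(\Delta-\delta)/\sqrt2$ and
\[
u=(E,B,q)=\Bigl(\frac{\mu}{\sqrt2}\Bigr)^{1/2}\Bigl(\frac{f_1+f_2}{\sqrt2},\frac{f_1-f_2}{\sqrt2},p\Bigr).
\]
The system becomes
\begin{equation}\label{model}
E_t+B_x=iq,\qquad B_t+E_x=0,\qquad q_t=i(D+|q|^2)q+iE .
\end{equation}
In vector form it reads $u_t+\Sigma u_x=iKu+\cC(u)=i\nabla V(u)$, where
\begin{gather*}
\Sigma u=(B,E,0),\qquad Ku=(q,0,E+Dq),\qquad \cC(u)=(0,0,i|q|^2q),\\
V(u)=\tfrac12\bar u\cdot Ku+\tfrac14|q|^4 .
\end{gather*}
All function spaces are regarded as real, with $\langle f,h\rangle=\re\int\bar f\cdot h\,dx$ and $\|f\|^2=\langle f,f\rangle$. The letter $C$ denotes various constants.

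The Cauchy problem is semilinear and locally well posed in $H^1(\mathbb R)$, with a smooth flow. Solutions are global, because integration of $E\pm B$ along characteristics and the inequality $|\partial_t|q||\le|E|$ bound $\sup|u|$ on finite time intervals. The flow commutes with translations and phase rotations. It conserves the energy $N=\|u\|^2$ and the momentum $P=\langle-iu_x,u\rangle$.

\subsection{Solitary wave solutions}

Let $0<v<1$, $\sigma=\sqrt{1-v^2}$ and $\Omega=D\sigma/v\in(-2,2)$. We write
\[
\Omega=2\cos\alpha,\qquad 0<\alpha<\pi,\qquad c=\cos\alpha,\qquad s=\sin\alpha .
\]
The solitary wave of \cite{GKMM} is $u=U(y)$, $y=x-vt$, where
\begin{equation}\label{wave}
U=(vB_0,B_0,q_0),\qquad B_0=-\frac1\sigma\sqrt{\frac v\sigma}\,F\Bigl(\frac y\sigma\Bigr),\qquad q_0=\sqrt{\frac v\sigma}\,Q\Bigl(\frac y\sigma\Bigr),
\end{equation}
\[
F(\eta)=\frac{\sqrt2\,s\,e^{-ic\eta}}{\cosh(s\eta+i\alpha/2)},\qquad
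Q=iF'=F\,\frac{\cosh(s\eta-i\alpha/2)}{\cosh(s\eta+i\alpha/2)} .
\]
These functions satisfy $-iQ'+\Omega Q+|Q|^2Q=F$. Waves with negative velocity follow from the reflection $x\to-x$, $B\to-B$. By the \emph{family} we mean all these waves for the given $D$, with every admissible velocity, position and phase.

We have
\[
|F|^2=|Q|^2=\frac{4s^2}{c+\cosh2s\eta},\qquad \re\bar FQ=c|F|^2+\tfrac14|F|^4 .
\]
The integral $\int(c+\cosh x)^{-1}dx=2\alpha/s$ and its derivative in $\alpha$ give $\int|F|^2=4\alpha$ and $\int|F|^4=16(s-\alpha c)$. The differential equations then give $\im\int\bar FF'=-4s$ and $\im\int\bar QQ'=8\alpha c-12s$. Hence
\[
N=\frac{8\alpha v}{\sigma^2},\qquad P=-\frac{8v}{\sigma}\Bigl(\frac{2-v^2}{\sigma^2}\,s-\alpha c\Bigr).
\]
At fixed $D$ we have $\partial_v\alpha=c/(sv\sigma^2)$, so that
\begin{equation}\label{slopes}
\partial_vN=\frac{8}{\sigma^4s}\bigl[c+(1+v^2)\alpha s\bigr],\qquad
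\partial_vP=-\frac{8}{\sigma^5s}\bigl[1+(1+v^2)s^2\bigr]\ne0 .
\end{equation}
A shift of the contour yields the spectrum of the pulse,
\begin{equation}\label{spectrum}
\int Fe^{-ik\eta}d\eta=\pi\sqrt{2g\Bigl(\frac{k+c}{s}\Bigr)},\qquad g(\xi)=\frac{e^{-\alpha\xi}}{\cosh^2(\pi\xi/2)} .
\end{equation}
In particular the area $S=\int B_0\,dy$ is real, and
\begin{equation}\label{area}
S^2=\frac{2\pi^2v}{\sigma}\,g(\cot\alpha)\ne0 .
\end{equation}
The instability will follow from the two inequalities in (\ref{slopes}) and (\ref{area}).

\subsection{Equations for the perturbation}

We look for solutions in the form
\begin{equation}\label{ansatz}
u=e^{-i\theta(t)}\bigl[U(y)+w(y,t)\bigr],\qquad y=x-vt-X(t),
\end{equation}
and collect the unknowns in $z=(w,\omega,b)$, where $\omega=\dot\theta$ and $b=\dot X$. Let
\[
A=v-\Sigma,\qquad L_0=A\partial_y+iK,\qquad L=L_0+\cC'(U).
\]
The matrix $A$ is real, symmetric and invertible. Also $L=i\cH$ with $\cH$ symmetric, and $L(iU)=LU'=0$. Equations (\ref{model}) become
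\begin{equation}\label{mod}
w_t-Lw-i\omega U-bU'=\cQ(z,z)+\cC(w).
\end{equation}
Here $\cQ$ is the symmetric bilinear map with
\[
\cQ(z,z)=i\omega w+bw_y+\cC_2(w),\qquad \cC_2(w)=\bigl(0,0,2iq_0|w_3|^2+i\bar q_0w_3^2\bigr).
\]

The wave decays like $e^{-4\gamma|y|}$, where $\gamma=s/(4\sigma)$. We use the spaces $L^2_\gamma$ and $H^1_\gamma$ with norms $\|f\|_\gamma=\|e^{\gamma y}f\|$ and $\|f\|_{1,\gamma}=\|e^{\gamma y}f\|_{H^1}$. They admit a wake that does not decay behind the pulse. Let
\[
Z=\{w\in H^1_\gamma:\ \langle w,iU\rangle=\langle w,U'\rangle=0\}\times\mathbb R^2 .
\]
Since $|w(y)|\le Ce^{-\gamma y}\|w\|_{1,\gamma}$, the map $\cQ:Z\times Z\to L^2_\gamma$ is bounded. For the same reason $\cC'(U)$ and $\cC_2$ are bounded linear and quadratic maps from $H^1_\gamma$ to $L^1\cap L^2\cap L^2_\gamma$.

\section{Linear Response}

\subsection{The grating without a pulse}

The symbol of $L_0$ is $ih(k)$, where $h(k)=kA+K$ and
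\[
\det h(k)=-vk(\sigma k+e^{i\alpha})(\sigma k+e^{-i\alpha}).
\]
The roots are $k_0=(-c+is)/\sigma$, $\bar k_0$ and $0$. The last root belongs to the null vector $(0,1,0)$ of $K$. This is a standing wave with nodes on the films. For small $k$ the matrix $h(k)$ has a simple eigenvalue $vk+O(k^2)$, with eigenvector $(0,1,0)+O(k)$.

For small $\lambda$, the matrix $[\lambda-ih(k)]^{-1}$ is $O((1+|k|)^{-1})$ on the line $\im k=\gamma$. Thus $G(\lambda)=(\lambda-L_0)^{-1}:L^2_\gamma\to H^1_\gamma$ is bounded and analytic near $\lambda=0$. For small $\lambda>0$ the root $k=0$ moves to $-i\lambda/v+O(\lambda^2)$, so the strip $0\le\im k\le\gamma$ is free of poles. By a shift of the contour, $G(\lambda)$ then agrees on $L^2\cap L^2_\gamma$ with the resolvent in $L^2$.

For real $k$ and small $\lambda>0$, the matrix $[\lambda-ih(k)]^{-1}$ is bounded by $C/(\lambda+|k|)$. Its first and third rows are bounded by $C/(1+|k|)$, because these components of the critical eigenvector are $O(k)$. We introduce the norm
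\[
|\psi|_\lambda=\lambda^{1/2}\|\psi\|_{H^1}+\|\psi_1\|_{H^1}+\|\psi_3\|_{H^1}+\|\psi\|_{1,\gamma}.
\]
Plancherel's theorem and $\int(\lambda+|k|)^{-2}dk=2/\lambda$ give, uniformly for small $\lambda>0$,
\begin{align}
|Gf|_\lambda&\le C\bigl(\|f\|_{L^1}+\|f\|+\|f\|_\gamma\bigr),\label{G1}\\
|Gf|_\lambda&\le C\bigl(\lambda^{-1/2}\|f\|+\|f\|_\gamma\bigr),\label{G2}\\
|Gf_y|_\lambda&\le C\bigl(\|f\|_{H^1}+\|f\|_{1,\gamma}\bigr).\label{G3}
\end{align}

\subsection{Discreteness of the growing modes}\label{discrete}

In the laboratory frame, the linearization of (\ref{model}) about $U$ is
\[
E_t+B_x=iq,\qquad B_t+E_x=0,\qquad q_t=iDq+\mathcal Vq+iE,
\]
where $\mathcal Vq=2i|q_0|^2q+iq_0^2\bar q$ and $q_0=q_0(x-vt)$. For fixed $x$, let $\mathcal P(t,t')$ be the propagator of the last equation with $E=0$. Its norm does not exceed $\exp\int|q_0|^2dt=e^{4\alpha}$. We split $q=q^{(1)}+q^{(2)}$, where
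\[
q^{(1)}=\mathcal P(t,0)q(0),\qquad q^{(2)}=\int_0^t\mathcal P(t,t')\,iE(t')\,dt' .
\]
Differentiate $q^{(2)}$ in $x$, replace $E_x$ by $-B_t$ and integrate by parts in time. This shows that $\|q^{(2)}(t)\|_{H^1}$ is bounded by $C(t)$ times the $L^2$ norm of the data. Therefore $q_0q^{(2)}(t)\in L^2$ depends compactly on the data.

The time derivative of the squared norm of the solution is $2\langle q,\mathcal Vq\rangle$, and that of $\|q^{(1)}\|^2$ is $2\langle q^{(1)},\mathcal Vq^{(1)}\rangle$. Take unit vectors $w_n$ that tend weakly to zero as data. By compactness and dominated convergence,
\[
\|e^{tL}w_n\|^2=1+\|q_n^{(1)}(t)\|^2-\|q_n^{(1)}(0)\|^2+o(1)\le e^{8\alpha}+o(1).
\]
So the distance from $e^{tL}$ to the compact operators is at most $e^{4\alpha}$ for all $t\ge0$, and the essential spectral radius of $e^L$ is at most one.

It follows that the spectrum of $e^L$ outside the closed unit disc consists of isolated eigenvalues of finite algebraic multiplicity. In particular, $L$ has at most countably many positive eigenvalues. The same holds in $H^1$, since $\lambda-L:H^1\to L^2$ is an isomorphism for large $\lambda$ and commutes with $e^L$.

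\subsection{Low-frequency response of the pulse}

The operator $L:H^1_\gamma\to L^2_\gamma$ is a compact perturbation of the invertible operator $L_0$, so it is Fredholm of index zero. Of the exponentials $e^{ik_0y}$, $e^{i\bar k_0y}$ and $1$, only the first is admissible at $+\infty$. The kernel therefore has real dimension at most two, and is spanned by $iU$ and $U'$. By the symmetry of $\cH$, the range is the kernel of
\[
\Lambda f=\bigl(\langle U,f\rangle,\ \langle-iU',f\rangle\bigr).
\]
Since $\Lambda(iU)=\Lambda U'=0$, there are unique $W_1,W_2\in H^1_\gamma$, orthogonal to $iU$ and $U'$, with
\[
LW_1=-iU,\qquad LW_2=-U' .
\]
Modulo the kernel, $W_2=\partial_vU$. Let $M$ be the $2\times2$ matrix with columns $\Lambda W_1$ and $\Lambda W_2$. We have $M_{21}=-\langle\cH W_2,W_1\rangle=\langle W_2,U\rangle$, so
\begin{equation}\label{Mentries}
M_{12}=M_{21}=\tfrac12\partial_vN,\qquad M_{22}=\tfrac12\partial_vP\ne0 .
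\end{equation}

The left side of (\ref{mod}) corresponds to the operator
\[
\cA(\lambda)z=(\lambda-L)w-i\omega U-bU',\qquad \cA(\lambda):Z\to L^2_\gamma .
\]
The range of $\cA(0)$ is $\ker\Lambda$. Its kernel consists of the vectors $\Xi(\omega,b)=(\omega W_1+bW_2,\omega,b)$, and $\Lambda\cA'(0)\Xi=M$. Lyapunov-Schmidt reduction gives functions $\Xi(\lambda)$, $\Lambda(\lambda)$, $M(\lambda)$, analytic at zero and equal there to $\Xi$, $\Lambda$, $M$, with the following property. For small $\lambda\neq0$, the operator $\cA(\lambda)$ has a kernel if $M(\lambda)$ is singular, and otherwise
\[
R(\lambda):=\cA(\lambda)^{-1}=\lambda^{-1}\Xi(\lambda)M(\lambda)^{-1}\Lambda(\lambda)+O(1).
\]

Suppose that $\cA(\lambda)z=0$ with $z\ne0$ and $\lambda>0$ small. Then $\phi=w-(i\omega U+bU')/\lambda$ is nonzero and $L\phi=\lambda\phi$. Moreover $\phi=G\cC'(U)\phi\in H^1$. By Sect.~\ref{discrete} this happens for at most countably many $\lambda$, so $\det M(\lambda)$ does not vanish identically. We write
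\[
\det M(\lambda)=d\,\lambda^{m-1}+O(\lambda^m),\qquad d\ne0,\quad m\ge1 .
\]
Thus $m=1$ exactly when $\det M\neq0$, and in every case
\begin{equation}\label{pole}
R(\lambda)=\lambda^{-m}R_0+O(\lambda^{1-m}),\qquad R_0=d^{-1}\,\Xi\,(\operatorname{adj}M)\,\Lambda .
\end{equation}

\section{Energy Balance}

Let $z=\Xi(\omega,b)=(W,\omega,b)$. Then $L_0W=O(e^{-4\gamma|y|})$ and $W=O(e^{-\gamma y})$. The second bound excludes the mode $e^{ik_0y}$ at $-\infty$. Variation of constants then shows that $W$ tends to a null vector $(0,B_\infty,0)$ of $K$ as $y\to-\infty$. The second row of $LW=-i\omega U-bU'$ is
\[
(vW_B-W_E)'=-i\omega B_0-bB_0' ,
\]
where $W_E$ and $W_B$ are the first two components of $W$. Integration gives
\[
B_\infty=i\omega S/v .
\]
So any shift of the frequency produces a wake.

To find what the wake carries away, put $\mathcal E=(A+b)u'+i\omega u+i\nabla V(u)$ for an arbitrary smooth $u(y)$. Pointwise,
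\[
\re\,\bar u\cdot\mathcal E=\tfrac12\bigl[\bar u\cdot(A+b)u\bigr]',\qquad
\re\,\overline{(-iu')}\cdot\mathcal E=-\bigl[\tfrac12\omega|u|^2+V(u)\bigr]' .
\]
Replace $(u,\omega,b)$ by $(U+\epsilon W,\epsilon\omega,\epsilon b)$, so that $\mathcal E=\epsilon^2\cQ(z,z)+O(\epsilon^3)$. We take the coefficient of $\epsilon^2$ and integrate over $y$. The boundary terms are $-\frac12\bar W\cdot AW$ and $\frac12\bar W\cdot KW$ at $-\infty$, and the second of them vanishes. Hence
\begin{equation}\label{flux}
\Lambda\cQ(z,z)=\Bigl(-\frac{\omega^2S^2}{2v},\ 0\Bigr).
\end{equation}
At this order the wake removes energy but no momentum.

We introduce
\[
\beta(a)=\int_0^1(1-x)^{m-1}x^{a-1}dx=\frac{(m-1)!}{a(a+1)\cdots(a+m-1)}
\]
and define $z_0=\Xi(\omega_0,b_0)$ by
\begin{equation}\label{lead}
\omega_0=-\frac{2vd}{\beta(m)S^2M_{22}}\ne0,\qquad b_0=-\frac{M_{21}}{M_{22}}\,\omega_0 .
\end{equation}
This is possible by (\ref{area}) and (\ref{Mentries}). Equations (\ref{pole}) and (\ref{flux}) give
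\begin{equation}\label{balance}
z_0=\beta(m)\,R_0\cQ(z_0,z_0).
\end{equation}

\section{Departure from the Solitary Wave}

\subsection{Laplace representation}

For $t<0$ we seek an approximate solution of (\ref{mod}) of the form
\begin{equation}\label{laplace}
z^a(t)=\int_0^{\lambda_0}e^{\lambda t}z(\lambda)\,d\lambda ,
\end{equation}
with $\lambda_0>0$ small. Products become convolutions, $(f*h)(\lambda)=\int_0^\lambda f(\lambda-\lambda')h(\lambda')d\lambda'$. Complex conjugation commutes with the transform because $\lambda$ and $t$ are real. When $\cQ$, $\cC_2$ and $\cC$ act on functions of $\lambda$, their products are understood as convolutions. We have to solve
\begin{equation}\label{borel}
\cA(\lambda)z=\cQ(z,z)+\cC(w),\qquad0<\lambda\le\lambda_0 .
\end{equation}
The cubic term is not bounded on $H^1_\gamma$. We therefore introduce a second copy $\psi$ of $w$, measured in the stronger norm $|\cdot|_\lambda$, and consider the system
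\begin{align}
z&=R\,\bigl[\cQ(z,z)+\cC(\psi)\bigr],\label{core}\\
\psi&=G\,\bigl[i\omega*\psi+b*\psi_y+\mathcal Yz+\cC_2(w)+\cC(\psi)\bigr],\label{wake}
\end{align}
where $\mathcal Yz=\cC'(U)w+i\omega U+bU'$. We put $z=\lambda^{m-1}z_0+r$ and use the norms
\[
[r]=\sup_{0<\lambda\le\lambda_0}\lambda^{1-m-\kappa}\|r(\lambda)\|_Z,\qquad
\{\psi\}=\sup_{0<\lambda\le\lambda_0}\lambda^{1-m}|\psi(\lambda)|_\lambda .
\]
The exponent $\kappa\in(0,\frac12)$ is chosen below. The constants in the next two subsections do not depend on $\lambda_0$. Since $\cC(\psi)$ involves only $\psi_3$, its norm in $L^1\cap L^2\cap L^2_\gamma$ is at most $C\lambda^{3m-1}\{\psi\}^3$.

\subsection{The equation for the pulse}

Let $\Theta=2R_0\cQ(z_0,\cdot)$, an operator on $Z$ of rank at most two, and let
\[
(\mathcal Kr)(\lambda)=\lambda^{-m}(\lambda^{m-1}*r)=\int_0^1(1-x)^{m-1}r(\lambda x)\,dx .
\]
The leading terms of (\ref{core}) cancel by (\ref{balance}), and there remains
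\begin{equation}\label{core2}
(1-\Theta\mathcal K)r=\lambda^{-m}R_0\cQ(r,r)+(R-\lambda^{-m}R_0)\cQ(z,z)+R\,\cC(\psi).
\end{equation}
The three terms on the right are $O(\lambda^{m-1+2\kappa})$, $O(\lambda^m)$ and $O(\lambda^{2m-1})$. They are polynomials in $(r,\psi)$. Thus, on bounded sets, their norms $[\,\cdot\,]$ and their Lipschitz constants are $O(\lambda_0^\kappa)$.

To invert $1-\Theta\mathcal K$, extend the right side $f$ by zero to $\lambda>\lambda_0$. Put $r=f+r_1$ with $r_1$ taking values in the range of $\Theta$, so that $(1-\Theta\mathcal K)r_1=\Theta\mathcal Kf$. After division by $\lambda^{m-1+\kappa}$, the operator $\mathcal K$ is a convolution in $\ln\lambda$. Its kernel is integrable and its symbol is $\beta(m+\kappa+i\xi)$, $\xi\in\mathbb R$.

On the range of $\Theta$, the function $[1-\beta(a)\Theta]^{-1}-1$ is a rational matrix function of $a$ that vanishes at infinity. We fix $\kappa$ so that it has no pole on $\re a=m+\kappa$. On this line it is the Fourier transform of a real integrable kernel, and we obtain $r_1$ on $(0,\infty)$. The value $(\mathcal Kr)(\lambda)$ depends only on $r$ in $(0,\lambda)$, so we may restrict to $(0,\lambda_0]$. This defines a linear right inverse of $1-\Theta\mathcal K$ with $[r]\le C[f]$.

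\subsection{The equation for the wake}

Let $\omega_*=\omega_0$ if $m=1$, and $\omega_*=0$ otherwise. Then $\omega(\lambda)-\omega_*=O(\lambda^\kappa)$ and $b(\lambda)=O(1)$. Equation (\ref{wake}) reads
\begin{align}
\psi-i\omega_*G(1*\psi)={}&\lambda^{m-1}G\mathcal Yz_0+G\bigl[\mathcal Yr+\cC_2(w)+\cC(\psi)\bigr]\nonumber\\
&+iG\bigl[(\omega-\omega_*)*\psi\bigr]+G(b*\psi)_y .\label{wake2}
\end{align}
We estimate the four terms on the right in $|\cdot|_\lambda$. By (\ref{G1}) the first is $O(\lambda^{m-1})$ and the second is $O(\lambda^{m-1+\kappa})$. The norm $\|\psi\|_{H^1}\le\lambda^{m-3/2}\{\psi\}$ is integrable at zero. So the third term is $O(\lambda^{m-1+\kappa})$ by (\ref{G2}), and the fourth is $O(\lambda^{m-1/2})$ by (\ref{G3}). The first term contains no unknown. The others have norms $\{\cdot\}$ and Lipschitz constants $O(\lambda_0^\kappa)$ on bounded sets.

The equation $\psi-i\omega_*G(1*\psi)=\chi$ is a linear differential equation for $\rho=1*\psi$. It is solved by
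\[
\psi=\chi+i\omega_*G\rho,\qquad
\rho(\lambda)=\int_0^\lambda\exp\Bigl(i\omega_*\int_{\lambda'}^\lambda G(\lambda'')\,d\lambda''\Bigr)\chi(\lambda')\,d\lambda' .
\]
The exponential is uniformly bounded on $H^1_\gamma$, because $G$ is. On $H^1$ its norm is at most $e^{\pi|\omega_*|/2}$. Indeed, $h(k)$ is Hermitian for real $k$, and each of its eigenvalues $\nu$ satisfies $\int_0^\infty|\im(\lambda-i\nu)^{-1}|\,d\lambda\le\pi/2$. Consequently
\[
\|\rho\|_{H^1}\le C\lambda^{m-1/2}\{\chi\},\qquad\|\rho\|_{1,\gamma}\le C\lambda^m\{\chi\},
\]
and (\ref{G2}) gives $\{\psi\}\le C\{\chi\}$.

We apply the two right inverses to (\ref{core2}) and (\ref{wake2}). Let $\psi_0$ be the image of $\lambda^{m-1}G\mathcal Yz_0$. For small $\lambda_0$ we obtain a contraction of the set $[r]\le1$, $\{\psi-\psi_0\}\le1$, whose fixed point solves (\ref{core}) and (\ref{wake}). Subtraction of these equations gives
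\[
w-\psi=G\bigl[i\omega*(w-\psi)+b*(w-\psi)_y\bigr]\quad\text{in }H^1_\gamma .
\]
Gronwall's inequality implies $w=\psi$, so (\ref{borel}) holds.

In particular $w\in L^1(0,\lambda_0;H^1)$. By (\ref{borel}), the function $Aw_y+b*w_y$ belongs to this space too. Inverting the Volterra operator $A+b\,*$, we find $w\in L^1(0,\lambda_0;H^2)$. The error made by (\ref{laplace}) in (\ref{mod}) comes only from the part of the convolutions lying in $(\lambda_0,3\lambda_0]$. It is therefore $O(e^{\lambda_0t})$ in $H^1$. As $t\to-\infty$,
\begin{equation}\label{approx}
\begin{gathered}
z^a=(m-1)!\,z_0|t|^{-m}+O(|t|^{-m-\kappa})\quad\text{in }Z,\\
\|w^a\|_{H^1}=O(|t|^{1/2-m}),\qquad\|w_1^a\|_{H^1}+\|w_3^a\|_{H^1}=O(|t|^{-m}).
\end{gathered}
\end{equation}

\subsection{Passage to an exact solution}

We remove the exponentially small error by a Lyapunov-Perron argument. In this subsection all norms are those of $H^1$, and the frame moves with velocity $v$.

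By Sect.~\ref{discrete} we can choose $\lambda_1\in(0,\lambda_0)$ so that $e^L$ has no spectrum on the circle of radius $e^{\lambda_1}$. The spectral projector $\Pi$ for the exterior of this circle has finite rank, possibly zero. Fix an integer $\ell$ so large that $\cS=e^{\ell L}$ and $\vartheta=e^{\ell\lambda_1}$ satisfy
\begin{equation}\label{gap}
\|1-\Pi\|\,\bigl\|\cS|_{\ker\Pi}\bigr\|\le\vartheta/2,\qquad
\bigl\|\cS^{-1}|_{\operatorname{ran}\Pi}\bigr\|\le1/(2\vartheta).
\end{equation}
Let $\Phi$ be the nonlinear flow over time $\ell$. Then $\Phi(U)=U$ and $\Phi'(U)=\cS$.

Let $\theta$ and $X$ be primitives of $\omega^a$ and $b^a$, and put $\cT(t)f=e^{-i\theta(t)}f(\cdot-X(t))$. Define
\[
t_n=-n\ell,\qquad U_n=U+w^a(t_n),\qquad T_n=\cT(t_{n-1})^{-1}\cT(t_n).
\]
Gronwall's inequality on $[t_n,t_{n-1}]$ gives $T_n\Phi(U_n)-U_{n-1}=O(e^{\lambda_0t_n})$. Since $\omega^a,b^a\to0$, the unitary operators $T_n$ and their adjoints tend strongly to $1$. As $\Pi$ has finite rank,
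\begin{equation}\label{strong}
\|(T_n-1)\Pi\|+\|\Pi(T_n-1)\|\to0 .
\end{equation}

The functions $\cT(t_n)(U_n+\epsilon_n)$ are successive values of one exact solution if
\[
\epsilon_{n-1}=T_n\cS\epsilon_n+h_n(\epsilon_n),\qquad
h_n(\epsilon)=T_n\Phi(U_n+\epsilon)-U_{n-1}-T_n\cS\epsilon .
\]
Here $\vartheta^nh_n(0)\to0$, and the Lipschitz constant of $h_n$ on the ball of radius $2\vartheta^{-n}$ tends to zero. We impose $\Pi\epsilon_{n_0}=0$ and rewrite the recurrence, for $n>n_0$, as
\begin{align*}
(1-\Pi)\epsilon_{n-1}&=(1-\Pi)\bigl[T_n\cS\epsilon_n+h_n(\epsilon_n)\bigr],\\
\Pi\epsilon_n&=\cS^{-1}\Pi\bigl[\epsilon_{n-1}-(T_n-1)\cS\epsilon_n-h_n(\epsilon_n)\bigr].
\end{align*}
Give the sequences the norm $\sup_{n\ge n_0}\vartheta^n\max(\|\Pi\epsilon_n\|,\|(1-\Pi)\epsilon_n\|)$. By (\ref{gap}) and (\ref{strong}), the right sides define a map on the unit ball whose Lipschitz constant is at most $\frac12+o(1)$ as $n_0\to\infty$. Its value at zero is $o(1)$. It therefore has a fixed point for large $n_0$.

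We have obtained an exact solution (\ref{ansatz}) of (\ref{model}) with
\begin{equation}\label{exact}
w(t)=w^a(t)+O(e^{\lambda_1t})\quad\text{in }H^1 .
\end{equation}
The estimate between the times $t_n$ follows again from Gronwall's inequality.

\subsection{Instability}

The solution $u$ never meets the family of solitary waves. Otherwise it would be one of them for all $t$, by uniqueness. The velocity of such a wave equals $\langle E,B\rangle/\|B\|^2$, and for $u$ this ratio tends to $v$. We would thus have
\[
U+w(t)=e^{i(\theta(t)-\theta_0)}U(\cdot+X(t)-X_0)
\]
for some constants $\theta_0$, $X_0$. Since $w\to0$, both $\theta-\theta_0$ (modulo $2\pi$) and $X-X_0$ would tend to zero. By (\ref{exact}), the products of $w$ with the independent tangent vectors $iU$ and $U'$ are $O(e^{\lambda_1t})$. Hence $\theta$ would converge exponentially. This contradicts $\dot\theta\sim(m-1)!\,\omega_0|t|^{-m}$ with $\omega_0\ne0$.

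Fix $t_*$ so negative that the ratio $\langle E,B\rangle/\|B\|^2$ of $u(t_*)$ is an admissible velocity. Suppose that members of the family converged to $u(t_*)$ in $L^2$. Their velocities would converge to this ratio, and their positions would stay bounded since $u(t_*)\ne0$. Then $u(t_*)$ would belong to the family. Its $L^2$ distance $\varepsilon_*$ from the family is therefore positive.

Finally, take $U+w(t)$ with $t=-C\varepsilon^{-2}$ as initial data. Up to a translation and a phase, the solution with these data equals $u(t_*)$ after the time $t_*-t$. We have proved the main result.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $0<v<1$ and $-2<\Omega<2$. Equations (\ref{model}) have a solution $u\in C(\mathbb R;H^1)$ of the form (\ref{ansatz}) which does not belong to the family of solitary waves and satisfies, as $t\to-\infty$,
\[
\|w(t)\|_{H^1}=O(|t|^{1/2-m}),\qquad(\dot\theta,\dot X)=(m-1)!\,(\omega_0,b_0)\,|t|^{-m}+O(|t|^{-m-\kappa}).
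\]
Here $m\ge1$ is an integer, $\kappa>0$, and $\omega_0\ne0$ and $b_0$ are given by (\ref{lead}).}

\emph{The wave $U$ is orbitally unstable. There are $\varepsilon_*>0$ and $C$ such that, for every small $\varepsilon>0$, some solution starting within $\varepsilon$ of $U$ in $H^1$ reaches the $L^2$ distance $\varepsilon_*$ from the whole family at a positive time not exceeding $C\varepsilon^{-2}$.}

\section{Energy of the Wake and Drift of the Pulse}

The coefficients become explicit once $M_{11}=\langle U,W_1\rangle$ is known. Write $W_1=(E_1,B_1,q_1)$ and $I(y)=-\int_y^\infty B_0$. The second row of $LW_1=-iU$ gives $E_1=vB_1+iI$. The other two rows become
\[
\cH_r(B_1,q_1)=-(2v^2B_0,\ q_0+iI),
\]
where $\cH_r$ is the symmetric operator
\[
\cH_r(B,q)=\bigl(iv\sigma^2B'+vq,\ \ -ivq'+Dq+2|q_0|^2q+q_0^2\bar q+vB\bigr).
\]
It is the linearization of the equations for $(B_0,q_0)$. Phase invariance and differentiation in $D$ give
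\[
\cH_r\,iy(B_0,q_0)=(-v\sigma^2B_0,vq_0),\qquad\cH_r\,\partial_D(B_0,q_0)=-(0,q_0).
\]
Hence $\cH_r\Psi=-((1+v^2)B_0,q_0)$ for the localized function
\[
\Psi=\frac{1+v^2}{v\sigma^2}\,iy(B_0,q_0)+\frac2{\sigma^2}\,\partial_D(B_0,q_0).
\]
It follows that
\begin{align*}
M_{11}&=(1+v^2)\langle B_0,B_1\rangle+\langle q_0,q_1\rangle+v\langle B_0,iI\rangle\\
&=\langle\Psi,(2v^2B_0,q_0+iI)\rangle+v\langle B_0,iI\rangle .
\end{align*}
Since $q_0=-i\sigma^2B_0'$, integration by parts yields $\langle yq_0,I\rangle=-\sigma^2\langle B_0,iI\rangle$ and $\langle\partial_Dq_0,iI\rangle=\frac12\sigma^2\partial_D\|B_0\|^2$. Therefore
\[
M_{11}=\sigma^{-2}\partial_DN-v^{-1}\langle B_0,iI\rangle .
\]
Here $\partial_DN=-4/(\sigma s)$. Up to the real constant $-S/2$, which does not contribute to $\langle B_0,iI\rangle$, the function $I$ is the convolution of $B_0$ with $\frac12\operatorname{sgn}y$. Using (\ref{spectrum}) we get $\langle B_0,iI\rangle=vJ/\sigma$, where
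\begin{equation}\label{J}
J=\pi\int_0^\infty\bigl[g(\cot\alpha+\xi)-g(\cot\alpha-\xi)\bigr]\frac{d\xi}{\xi}.
\end{equation}
Thus $M_{11}=-4/(\sigma^3s)-J/\sigma$. With (\ref{slopes}) and (\ref{Mentries}) this gives $\det M=16\,\Gamma/(\sigma^8s^2)$, where
\begin{equation}\label{Gamma}
\Gamma=\Bigl(1+\frac{\sigma^2sJ}{4}\Bigr)\bigl[1+(1+v^2)s^2\bigr]-\bigl[c+(1+v^2)\alpha s\bigr]^2 .
\end{equation}

If $\Gamma\ne0$, then $m=1$, $d=\det M$, and (\ref{lead}) becomes
\begin{equation}\label{explicit}
\omega_0=\frac{4\,\Gamma}{\pi^2\sigma^2s\,g(\cot\alpha)\,[1+(1+v^2)s^2]},\qquad
b_0=\sigma\,\frac{c+(1+v^2)\alpha s}{1+(1+v^2)s^2}\,\omega_0 .
\end{equation}
Conservation of energy gives $\|U+w\|=\|U\|$, that is, $\|w\|^2=-2\langle U,w\rangle$. By (\ref{approx}), the coefficient of $1/|t|$ in $\langle U,w\rangle$ is $M_{11}\omega_0+M_{12}b_0=-\omega_0^2S^2/(2v)$.

Now let $\Omega\ge0$. Then $\cot\alpha\ge0$, so the integrand in (\ref{J}) is negative and $J<0$. With $a=1+v^2\ge1$,
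\[
\Gamma<(1+a)s^2-2a\alpha sc-a^2\alpha^2s^2\le as\,(2s-2\alpha c-\alpha^2s)\le0 .
\]
The last inequality holds because the bracket vanishes at $\alpha=0$ and has derivative $-\alpha^2c$. We arrive at the following statement.

\medskip\noindent\textbf{Theorem 2.} \emph{If $\Gamma\ne0$, the solution of Theorem 1 satisfies
\[
\dot\theta=\frac{\omega_0}{|t|},\qquad\dot X=\frac{b_0}{|t|},\qquad\|w(t)\|^2=\frac{\omega_0^2S^2}{v|t|},
\]
each up to $O(|t|^{-1-\kappa})$, with the constants (\ref{area}) and (\ref{explicit}). For $\Omega\ge0$ the numbers $\Gamma$, $\omega_0$ and $b_0$ are negative, so the pulse slows down.}
\medskip

By (\ref{approx}), the components $E$ and $q$ of $w$ hold only $O(t^{-2})$ of this energy, and so does the region $y>0$. The rest lies behind the pulse, in the standing wave with nodes on the films.

For $\Omega=0$, the case simulated in \cite{GKMM}, we have
\[
J=-2\pi\int_0^\infty\frac{\sinh x}{x\cosh^2x}\,dx=-8\mathsf G,
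\]
where $\mathsf G$ is Catalan's constant. Hence
\[
\omega_0=\frac{4-8\mathsf G(1-v^2)}{\pi^2(1-v^2)}-\frac{(1+v^2)^2}{(1-v^2)(2+v^2)} .
\]

\section{Exponential Instability}

For $\lambda>0$ the cubic $\det[\lambda-ih(k)]$ has no real root $k$. By the count made for small $\lambda$, exactly one root $k(\lambda)$ lies in the upper half-plane, and $k(0)=k_0$. This root is simple and $h$ is a symmetric matrix. The null vector $\mathbf e(\lambda)$ can therefore be normalized by $\mathbf e\cdot A\mathbf e=1$.

We use the standard Jost solutions \cite{PW92,KP}. For $a\in\mathbb C$, let $w^{(a)}$ solve $Lw=\lambda w$ and behave like $ae^{iky}\mathbf e$ at $+\infty$. Let $\phi^{(a)}$ solve $L^*\phi=\lambda\phi$ and behave like $ae^{i\bar ky}\bar{\mathbf e}$ at $-\infty$. They are real-linear in $a$ and real-analytic in $\lambda\ge0$. For any two functions, the pairing $[\phi,w]=\re\,\bar\phi\cdot Aw$ satisfies
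\begin{equation}\label{green}
[\phi,w]'=\re\bigl(\bar\phi\cdot Lw-\overline{L^*\phi}\cdot w\bigr).
\end{equation}
So $[\phi^{(a')},w^{(a)}]$ is a real bilinear form in $(a',a)$ that does not depend on $y$. Its determinant $\mathcal D(\lambda)$ in the basis $(1,i)$ is the Evans function. The positive zeros of $\mathcal D$ are the positive eigenvalues of $L$.

For $L_0$ this determinant equals one. If $\lambda>\|L-L_0\|$, no operator on the segment from the skew-adjoint operator $L_0$ to $L$ has the eigenvalue $\lambda$. Hence $\mathcal D(\lambda)>0$ for large $\lambda$.

At $\lambda=0$ we have $U=w^{(a_+)}=\phi^{(a_-)}$ with $a_\pm\ne0$. Take the solutions $w_1,w_2$ with amplitudes $ia_+$, $ik_0a_+$, and the solutions $\phi_1,\phi_2$ with amplitudes $a_-$, $\bar k_0a_-$. At $\lambda=0$ they reduce to $iU,U'$ and to $U,-iU'$. The two pairs of amplitudes have opposite orientations, so $\det[\phi_j,w_l]$ is a negative multiple of $\mathcal D$.

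After a change of basis of the form $1+O(\lambda)$,
\[
w_l=w_l|_{\lambda=0}-\lambda W_l+\lambda^2Y_l+O(\lambda^3),\qquad LY_l=-W_l,
\]
where $Y_l$ decays at $+\infty$. The operator $L-\lambda$ maps the first two terms to $\lambda^2W_l$. We apply (\ref{green}) to these terms on $y<0$, and to $Y_l$ on $y>0$. At $y=0$ this gives
\[
[\phi_j,w_l]=\lambda^2\Bigl(\int_{-\infty}^0+\int_0^\infty\Bigr)\re\,\bar\phi_j|_{\lambda=0}\cdot W_l\,dy+O(\lambda^3)=\lambda^2M_{jl}+O(\lambda^3).
\]
If $\Gamma>0$, it follows that $\mathcal D(\lambda)<0$ for small $\lambda>0$. Then $\mathcal D$ has a positive zero.

It remains to exhibit such parameters. Let $\Omega\le-1.9$. Then $c\le-0.95$, $s<1/3$, $n=-\cot\alpha>3$ and $\pi-\alpha=\arctan(1/n)>0.96/n$. We have
\[
(\ln g)'(\xi)\ge\pi-\alpha-2\pi e^{\pi\xi}.
\]
For $n\ge3$ one has $2\pi ne^{-\pi n/3}<0.82$ and $2\pi ne^{-\pi n/2}<0.17$. So $g$ increases on $\xi\le-n/3$, and $(\ln g)'>3/(4n)$ on $\xi\le-n/2$. We split (\ref{J}) at $n/2$ and $2n/3$. The middle part is nonnegative, and the other two give
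\[
\frac{J}{\pi g(-n)}\ge\int_0^{n/2}2\sinh\frac{3\xi}{4n}\,\frac{d\xi}\xi-\int_{2n/3}^\infty e^{-3\xi/(4n)}\frac{d\xi}\xi\ge\frac34-\int_{1/2}^\infty\frac{e^{-x}}{x}\,dx>0 .
\]
The last integral has the tabulated value $0.559\ldots$ Also $\alpha\le\pi-s$, whence
\[
-1<c+(1+v^2)\alpha s<-0.95+2s(\pi-s)<1 .
\]
By (\ref{Gamma}), these two facts give $\Gamma>0$.

\medskip\noindent\textbf{Theorem 3.} \emph{If $\Gamma>0$, the linearization about the solitary wave has a positive eigenvalue with a localized eigenfunction. This is the case for all $0<v<1$ when $-2<\Omega\le-1.9$.}

\section{Conclusion}

We proved that every exact solitary wave found in \cite{GKMM} is orbitally unstable. The pulse has nonzero area, so a shift of its frequency leaves a wake in the grating. To leading order the wake takes energy and no momentum, and this loss increases the shift. When $\Gamma\ne0$ the process follows an explicit $1/t$ law, and when $\Gamma>0$ an exponentially growing mode is present too.

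The algebraic departure is slow, so the result is compatible with the persistence of pulses in simulations of finite length \cite{GKMM,GKMM2,KM}. It concerns the lossless model with a narrow line. We have not shown that all perturbations grow, and we have not determined the final state of the pulse. The method also leaves open whether growing modes exist for $\Gamma\le0$, such as the oscillatory ones known for Kerr gratings \cite{BPZ}.

\end{document}
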